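# An Exact Many-Body Solution of the Generalized Maier-Saupe Theory, with Application to MBBA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maier-Saupe model of $N$ molecules is solved within Tsallis thermostatistics in the limit $N\to\infty$, without a single-molecule approximation. The relevant parameter is $\lambda=\lim N(q-1)$. For the three energy constraints, the order parameter of the nematic phase at the transition is proved to be $s_*(\lambda)$, $s_*(-\lambda)$ and $s_*(-|\lambda|)$. Here $s_*$ is one explicit function, decreasing from 1 to 0, with $s_*(0)=0.429$. The third constraint, used earlier for MBBA, therefore cannot lower the standard value. For $\lambda>0$ it replaces the first-order transition by a two-phase temperature interval. Each of the first two constraints gives every value in $(0,1)$ for exactly one $\lambda$, and the value $0.32$ measured in MBBA corresponds to $|\lambda|\approx0.155$. A key step is a proof that the Maier-Saupe caloric curve is strictly concave.

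PACS Number(s): 05.20.-y, 05.70.Fh, 61.30.Cz

## 1. Introduction

The Maier-Saupe theory (MST) [1] assigns the same order parameter, $s_c=0.429$, to the nematic-isotropic transition of every substance. MBBA has $s_c\approx0.32$ [2]. Kayacan, Büyükkılıç and Demirhan [3] proposed a generalized theory (GMST) based on Tsallis thermostatistics (TT). Kayacan [4] applied it to MBBA and reported $s_c=0.35$ for the entropic index $q=0.978$. The approach was later extended to non-cylindrical molecules [5]. These works are numerical calculations for one molecule in a mean field.

We first recall the formalism, with $k_B=1$. For a probability density $p$ with respect to a reference measure $\mu$, the entropy is [6]

$$S_q=\frac{1-Y}{q-1},\qquad Y=\int p^q\,d\mu ,\tag{1}$$

and $S_1$ is the Shannon entropy. The three choices for the internal energy are [7]

$$U^{(1)}=\int pH\,d\mu,\qquad U^{(2)}=\int p^qH\,d\mu,\qquad U^{(3)}=U^{(2)}/Y.\tag{2}$$

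The last is the Tsallis-Mendes-Plastino (TMP) choice, adopted in [4]. The density $p^q/Y$ is called the escort density.

For $q=1$, the single-molecule equations are the exact large-$N$ limit of a model in which all pairs interact equally. This rests on the additivity of the entropy, which fails for $q\ne1$ (see [8] on the factorization approximation). Single-molecule calculations therefore leave open what TT predicts for a nematic of many molecules.

Several ingredients of an answer are known. For $q=1$, the solutions of MST were classified in [9,10], the uniaxiality of mean-field minimizers is also treated in [11], and large deviations of the order tensor were studied in [12]. Rigorous work with power-law entropies on the sphere concerns one-particle functionals with a dipolar interaction [13]. The infinite-range Ising model was studied within TT in [14,15]. The limit with $N(q-1)$ fixed is due to Botet et al. [15] and was developed by Parvan [16]. A similar rescaling has recently been used for random graphs [17]. That nonlinear ensembles can stabilize states which are canonically unstable is known from [18,19].

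The aim of this study is to obtain the phase diagram of the many-body Maier-Saupe model for all three constraints. To our knowledge, this solution and the concavity property behind it (Lemma 2) are new.

## 2. Results and Discussion

### The model

Let $\mathbf n_1,\dots,\mathbf n_N$ be the long molecular axes and $\mu$ the uniform probability measure on $(S^2)^N$. For traceless symmetric tensors put $B\cdot Q=\frac23\operatorname{tr}BQ$. A tensor $s(3\mathbf e\mathbf e^T-1)/2$ with $|\mathbf e|=1$ and $s\ge0$ is called *prolate*. Its norm is $s$. The energy is

$$H=-\frac{J}{2N}\sum_{i,j}P_2(\mathbf n_i\cdot\mathbf n_j)=-\frac{NJ}{2}r^2,\qquad r=|Q|,\qquad Q=\frac1N\sum_i\frac{3\mathbf n_i\mathbf n_i^T-1}{2}.\tag{3}$$

Its mean field is the Maier-Saupe potential $-JsP_2(\cos\theta)$. As in [4], the temperature enters through the Helmholtz free energy $F=U^{(k)}-TS_q$. Thus

$$\frac FN=\frac{U^{(k)}}N+T\,\frac{Y-1}{\lambda_N},\qquad \lambda_N=N(q_N-1).\tag{4}$$

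We minimize $F$ over all $N$-body densities of finite entropy. An *equilibrium sequence* is a sequence $p_N$ with $F[p_N]-\inf F=o(N)$. Its *state* is the distribution of $Q$ under $p_N$ for $k=1$, and under the escort density for $k=2,3$.

The solution is expressed through the functions of standard MST,

$$Z(h)=\int_0^1e^{hP_2(x)}dx,\qquad s=\frac{Z'(h)}{Z(h)}.\tag{5}$$

The derivative $v=ds/dh$ is a variance and so is positive. Hence (5) defines an increasing analytic function $h(s)$ on $[0,1)$. Put

$$I(s)=sh-\ln Z(h),\qquad \tau(s)=\frac sh,\qquad \varphi_\lambda(I)=\int_0^Ie^{\lambda z}dz .\tag{6}$$

Then $I'=h$. Laplace's method gives $(1-s)h\to1$ as $s\to1$, so $I(1)=\infty$. Finally, let

$$\Phi_\lambda(s,T)=-\frac{Js^2}2+T\varphi_\lambda(I(s)),\qquad \Theta_\lambda(s)=J\tau(s)e^{-\lambda I(s)}.\tag{7}$$

### The phase diagram

**Theorem 1.** *For $\lambda>-1$ the equation*

$$\varphi_{-\lambda}(I(s))=\tfrac12\,s\,h(s)\tag{8}$$

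*has exactly one root $s_*(\lambda)$ in $(0,1)$. The function $s_*$ is a smooth, strictly decreasing bijection of $(-1,\infty)$ onto $(0,1)$. Put $s_*=1$ for $\lambda\le-1$, and*

$$T_*(\lambda)=\frac{Js_*^2}{2\varphi_\lambda(I(s_*))}.\tag{9}$$

*The minimizers of $\Phi_\lambda(\cdot,T)$ on $[0,1]$ are $0$ for $T>T_*$, and $0$ and $s_*$ for $T=T_*$. For $T<T_*$ there is a single minimizer $s_\lambda(T)$. It is the root of $\Theta_\lambda(s)=T$ in $(s_*,1)$ if $\lambda>-1$, and it equals $1$ if $\lambda\le-1$.*

The standard values are $s_*(0)=0.429$ and $T_*(0)=0.2202J$. For $\lambda\le-1$, Eq. (9) gives $T_*=|\lambda|J/2$.

**Theorem 2.** *Let $\lambda_N\to\lambda\in\mathbb R$ and fix $T>0$. Along any equilibrium sequence, every weak limit of the states is carried by prolate tensors. The distribution of $r$ has the following limit.*

*(i) For $k=1$, and for $k=3$ with $\lambda\le0$, it is $\delta_0$ if $T>T_*(\lambda)$ and $\delta_{s_\lambda(T)}$ if $T<T_*(\lambda)$.*

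*(ii) For $k=2$ and $T>\lambda J/2$, it is $\delta_0$ if $T>T_*(-\lambda)$. If $T<T_*(-\lambda)$ it is $\delta_s$, where $s$ is the root in $(s_*(-\lambda),1)$ of*

$$T=J\left[\tau(s)+\lambda s^2/2\right].\tag{10}$$

*For $T<\lambda J/2$ and large $N$, the free energy is unbounded below.*

*(iii) For $k=3$ and $\lambda>0$, put $s_c=s_*(-\lambda)$, $T_c=T_*(-\lambda)$ and $E_c=e^{-\lambda I(s_c)}$. The limit is $\delta_0$ for $T\ge T_c$. For $E_c^2T_c\le T\le T_c$ it is*

$$(1-\alpha)\delta_0+\alpha\delta_{s_c},\qquad \alpha=\frac{1-\sqrt{T/T_c}}{1-E_c}.\tag{11}$$

*For $T<E_c^2T_c$ it is $\delta_s$, where $s$ is the root of $\Theta_\lambda(s)=T$ in $(s_c,1)$.*

*(iv) For $k=3$, suppose instead that $\lambda_N\to\pm\infty$ with $q_N>0$ bounded, and take $T=\vartheta|\lambda_N|$. Then the conclusions for $\lambda=\pm1$ hold, with $\vartheta$ in place of $T$.*

Part (iv) includes every fixed positive $q\ne1$. The transition is summarized below.

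| Constraint | Nematic order at the transition | Type of transition |
|---|---|---|
| first | $s_*(\lambda)$ | first order |
| second, $\lambda<1$ | $s_*(-\lambda)$ | first order |
| TMP, $\lambda\le0$ | $s_*(\lambda)\ge s_*(0)$ | first order |
| TMP, $\lambda>0$ | $s_*(-\lambda)>s_*(0)$ | two-phase interval, continuous energy |

### Two properties of the standard theory

Let $K$ be the compact convex hull of the tensors $(3\mathbf n\mathbf n^T-1)/2$. It contains all values of $Q$, and its elements of norm 1 are prolate. Define

$$\mathcal Z(B)=\int_{S^2}e^{\mathbf n\cdot B\mathbf n}\frac{d\mathbf n}{4\pi},\qquad \mathcal I(Q)=\sup_B\,[B\cdot Q-\ln\mathcal Z(B)].$$

The first lemma is a form of the familiar preference for uniaxial order [9–11].

**Lemma 1.** *On $K$ we have $\mathcal I(Q)\ge I(|Q|)$, with equality exactly for prolate $Q$.*

*Proof.* Let $t_j=\operatorname{tr}B^j$. The Cayley-Hamilton theorem gives $t_j=\frac12t_2t_{j-2}+\frac13t_3t_{j-3}$ for $j\ge3$. So each $t_j$ is a polynomial in $t_2,t_3$ with nonnegative coefficients.

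For a standard Gaussian vector $\xi$, the cumulants of $\xi\cdot B\xi$ are $2^{j-1}(j-1)!\,t_j$. Its moments are positive multiples of those of $\mathbf n\cdot B\mathbf n$. Hence $\mathcal Z(B)$ is a power series in $t_2,t_3$ with nonnegative coefficients, and the coefficient of $t_3$ is positive. Now $|t_3|\le t_2^{3/2}/\sqrt6$, and $t_3$ attains its upper bound exactly for prolate $B$. Thus $\mathcal Z(B)\le Z(|B|)$, with equality exactly for prolate $B$.

Testing with $B=hQ/|Q|$ gives $\mathcal I(Q)\ge I(|Q|)$. The inequality is strict if $Q$ is not prolate. If $Q$ is prolate with $0<|Q|<1$, the choice $h=h(|Q|)$ is a stationary point of the concave function being maximized, so equality holds. At $|Q|=0$ both sides vanish, and at $|Q|=1$ both are infinite. ∎

In MST the temperature is $J\tau$ and the energy per molecule is $-Js^2/2$. It is known that $\tau$ has a single maximum [9,10]. We need the stronger fact that $\tau$ is strictly concave in $s^2$.

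**Lemma 2.** *The function $g(s)=-\tau'(s)/s$ satisfies $g'>0$ on $(0,1)$, $g(0+)=-\infty$ and $g(1-)=1$.*

*Proof.* Integrate the derivative of $(x-x^3)e^{hP_2(x)}$ over $[0,1]$. This gives the first identity below, and differentiating $\tau=s/h$ gives the second:

$$2v=1+s-2s^2-3\tau,\qquad 2sv\,\tau'=2\tau(v-\tau)=\tau(1+s-2s^2-5\tau).\tag{12}$$

From $s=h/5+h^2/35+\dots$ we get the convergent expansion $\tau=1/5+s/7+\dots$. So $g(0+)=-\infty$, and $g'>0$ near $0$. Moreover,

$$\tau>1/5\quad\text{on }(0,1/2),$$

because (12) would give $\tau'>0$ at a first return to $1/5$.

Suppose $g'$ has a first zero $s_0\in(0,1)$. Put

$$b=g(s_0)/2,\qquad a=\tau(s_0)+bs_0^2,\qquad u(s)=\tau(s)-a+bs^2 .$$

Then $u(s_0)=0$, and $u'=s[g(s_0)-g(s)]>0$ on $(0,s_0)$. Hence $u<0$ on $[0,s_0)$, and in particular $a>1/5$. Also, $u$ vanishes at $s_0$ to a finite order of at least three.

Substituting $\tau=a-bs^2+u$ in (12) gives $2sv\,u'=C+uW$, where $W$ is analytic and

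$$\begin{aligned}C(s)&=(a+bs^2)(1+s-2s^2)-(a-bs^2)(5a+bs^2)\\&=-a(5a-1)+as+(b+4ab-2a)s^2+bs^3+b(b-2)s^4 .\end{aligned}\tag{13}$$

Near $s_0$ we have $u=o(u')$. So $C$ has a zero of order at least two at $s_0$ and is positive just to its left. Since $C(0)<0$, it has at least three zeros in $(0,s_0]$, counted with multiplicity. We exclude this in three cases.

*Case $b\ge1/2$.* The first four coefficients in (13) have signs $-,+,+,+$. Descartes' rule allows at most two positive zeros.

*Case $0\le b<1/2$.* Put $D=s^2(C/s^2)'$. By Rolle's theorem, applied twice, $D'$ has a zero in $(0,s_0)$. But

$$\tfrac12s^2D'=-a(5a-1)+bs^3\,[1-3(2-b)s].$$

This is negative for $s\ge2/9$. For $s<\min(s_0,2/9)$ we have $a>\tau+bs^2>1/5+bs^2$. Then $a(5a-1)>bs^2$, and the expression is again negative.

*Case $b<0$.* The signs in (13) are $-,+,-,-,+$, so there are at most three positive zeros. By (12), at $s_0$,

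$$a+bs_0^2=\tau-s_0\tau'=\tau^2/v>0 .$$

Hence $s_1=\sqrt{-a/b}$ exceeds $s_0$. Since $C(s_1)=-8a^2<0$ and $C(+\infty)=+\infty$, there is a fourth positive zero, a contradiction.

Thus $g'>0$, and $g(1-)$ exists. By l'Hôpital's rule it equals $\lim_{s\to1}2\tau/(1-s^2)=1$. ∎

### Proof of Theorem 1

Put $R(s)=Js^2/[2\varphi_\lambda(I(s))]$, so that $\Phi_\lambda=\varphi_\lambda(I)(T-R)$. Differentiation gives

$$\partial_s\Phi_\lambda=he^{\lambda I}(T-\Theta_\lambda),\qquad (\ln\Theta_\lambda)'=-h(g+\lambda),\qquad R'=\frac{he^{\lambda I}}{\varphi_\lambda(I)}(\Theta_\lambda-R).\tag{14}$$

We also have

$$\frac1{R(s)}=\frac2{s^2}\int_0^s\frac{\sigma\,d\sigma}{\Theta_\lambda(\sigma)},\qquad \frac{\Theta_\lambda}{R}=\frac{2\varphi_{-\lambda}(I)}{sh}.\tag{15}$$

So (8) is the equation $\Theta_\lambda=R$.

Let $\lambda>-1$. By Lemma 2, $\Theta_\lambda$ increases up to a point $s_m$ and then decreases. It tends to zero, since $g+\lambda\to1+\lambda>0$ and $\int_0^1h\,ds=\infty$.

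By (15), $R<\Theta_\lambda$ on $(0,s_m]$. This inequality cannot persist up to $s=1$, for $R$ would then be increasing while $\Theta_\lambda\to0$. At any zero of $\Theta_\lambda-R$, the derivative of this difference is $\Theta_\lambda'<0$. There is therefore exactly one zero $s_*$. It is simple, hence smooth in $\lambda$, and it is the unique maximum point of $R$.

This identifies the minimizers for $T\ge T_*$. For $T<T_*$ the minimum of $\Phi_\lambda$ is negative. By (14), the only local minimum other than $0$ is the root of $\Theta_\lambda=T$ on the decreasing branch, and that root exceeds $s_*$.

Let $\lambda\le-1$. Then $\Theta_\lambda$ is increasing and $R<\Theta_\lambda$ throughout. So $R$ increases to $|\lambda|J/2$, and $\Phi_\lambda$ has no interior local minimum. This gives the stated minimizers.

Finally, fix $s\in(0,1)$. As $\lambda$ runs over $\mathbb R$, $\varphi_{-\lambda}(I(s))$ decreases strictly from $\infty$ to $0$. So (8) holds for exactly one $\lambda$, and this $\lambda$ must exceed $-1$. For larger $\lambda$ we have $\Theta_\lambda(s)<R(s)$, which means $s_*(\lambda)<s$. Hence $s_*$ is a decreasing bijection. ∎

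### Proof of Theorem 2

We use Cramér's theorem [20]: under $\mu$, the mean $Q$ of bounded independent identically distributed tensors obeys the large deviation principle with the lower semicontinuous rate function $\mathcal I$. By Lemma 1 it follows that

$$\lim_{N\to\infty} N^{-1}\ln\mu(s\le r\le s+\varepsilon)=-I(s)\qquad(0\le s<1,\ \varepsilon>0).\tag{16}$$

For $k=2$ and $T<\lambda J/2$, write $F=\int p^q(H+NT/\lambda_N)\,d\mu-NT/\lambda_N$. The bracket is negative on an open set, and $q>1$. Concentrating $p$ there sends $F$ to $-\infty$. We exclude this case from now on.

**Step 1: trial states.** Take $\nu_0=\sum_i\alpha_i\delta_{s_i}$ with finitely many atoms $s_i<1$. For small $\varepsilon$, let the escort density be constant on each set $G_i=\{s_i\le r\le s_i+\varepsilon\}$, with total weight $\alpha_i$ there. For finite $\lambda$, (16) gives

$$Y=\Big[\sum_i\alpha_i^{1/q}\mu(G_i)^{1-1/q}\Big]^{-q}\longrightarrow\Big[\int e^{-\lambda I}d\nu_0\Big]^{-1}.\tag{17}$$

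For a single atom $s$, the density $p$ is uniform on its set, and $-S_q/N\to\varphi_\lambda(I(s))$. This also holds when $\lambda=0$. Letting $\varepsilon\to0$, we find that $\limsup\inf F/N$ is at most $\min\Phi_\lambda$ for $k=1,3$. For $k=2$ it is at most $\min\Psi$, where

$$\Psi(s)=-\tfrac12Js^2e^{\lambda I}+T\varphi_\lambda(I)=e^{\lambda I}\,\Phi_{-\lambda}(s,T).$$

Atoms at $s=1$ are reached by continuity.

**Step 2: comparison of the two averages.** Take an equilibrium sequence. Let $w_N$ and $y_N$ be the images of $p_N\mu$ and $p_N^q\mu$ under $Q$. The density $p=1$ has $F\le0$, so (4) shows that $Y$ stays bounded. For $k=2$ this uses $T>\lambda J/2$.

Pass to a subsequence along which $w_N\to w$, $y_N\to y$, and the escort distributions converge to $\nu$. Write $Y$ also for the limit, so that $y=Y\nu$. Let $f$ be the limit of $F/N$.

Hölder's inequality gives, for Borel sets $G\subset K$,

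$$\begin{aligned}w_N(G)&\le y_N(G)^{1/q}\,\mu(Q\in G)^{1-1/q}&&(q>1),\\ y_N(G)&\le w_N(G)^{q}\,\mu(Q\in G)^{1-q}&&(q<1).\end{aligned}\tag{18}$$

For finite $\lambda\neq0$ put $\mathcal E(Q)=e^{-|\lambda|\mathcal I(Q)}$ and $E(r)=e^{-|\lambda|I(r)}$. We claim that, as measures,

$$w\le\mathcal E\,y\quad(\lambda>0),\qquad y\le\mathcal E\,w\quad(\lambda<0).\tag{19}$$

Let $\lambda>0$, and let the boundary of $G$ be null for $w+y$. Then (18) and the large deviation upper bound give $w(G)\le y(G)\sup_{\overline G}\mathcal E$. Apply this to finite partitions of $K$ into such sets, with mesh tending to zero. Since $\mathcal E$ is bounded and upper semicontinuous, we obtain $\int\psi\,dw\le\int\psi\,\mathcal E\,dy$ for every continuous $\psi\ge0$. The case $\lambda<0$ is the same with $w$ and $y$ exchanged.

By Lemma 1, $\mathcal E\le E$, with equality exactly on prolate tensors. Each lower bound in Steps 3–5 replaces $\mathcal E$ by $E$, and each is attained by the trial states of Step 1. Equality must therefore hold, which forces the state to be prolate.

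**Step 3: part (i), $\lambda\ne0$.** Let $k=1$. By (19), $Y\ge\int E^{-1}dw$ for $\lambda>0$, and $Y\le\int E\,dw$ for $\lambda<0$. In both cases (4) gives

$$f\ge\int\Phi_\lambda(r,T)\,dw .$$

Let $k=3$ and $\lambda<0$. If $Y>0$, then (19) gives $\int\mathcal E^{-1}d\nu\le1/Y$. Jensen's inequality then gives $Y\le\int\mathcal E\,d\nu$, which is also true if $Y=0$. Hence $f\ge\int\Phi_\lambda(r,T)\,d\nu$.

In both cases Step 1 shows that the state is carried by the minimizers of $\Phi_\lambda$. Theorem 1 identifies them.

**Step 4: part (ii), $\lambda\ne0$.** Here

$$f=\int\Big(\frac T\lambda-\frac{Jr^2}2\Big)dy-\frac T\lambda .$$

The integrand has the sign of $\lambda$, so (19) gives $f\ge\int\Psi(r)\,dw$. By Step 1, $w$ is carried by the minimizers of $\Psi$, and $y=e^{\lambda I}w$.

On $[0,1)$, $\Psi$ has the sign of $\Phi_{-\lambda}$, and $\Psi(1)>0$. The transition thus occurs at $T_*(-\lambda)$, with order parameter $s_*(-\lambda)$. It lies in the range $T>\lambda J/2$ exactly when $\lambda<1$.

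Let $\widetilde\Theta$ be the right side of (10). Then

$$\Psi'=he^{\lambda I}(T-\widetilde\Theta),\qquad \widetilde\Theta'=Js(\lambda-g).$$

For $\lambda<1$, Lemma 2 shows that $\widetilde\Theta$ increases and then decreases to $\lambda J/2$. The point $s_*(-\lambda)$ lies on the decreasing branch, and $\widetilde\Theta=T_*(-\lambda)$ there. Below the transition the minimizer is therefore the stated root of (10).

**Step 5: part (iii).** Put $m=\int E\,d\nu$. By (19), $Y\ge1/m$. For every $c>0$ we have $1/m\ge2c-c^2m$, with equality only if $m=1/c$. Using $\varphi_{-\lambda}(I)=(1-E)/\lambda$, we obtain

$$\begin{aligned}f&\ge-\frac J2\int r^2d\nu+\frac T\lambda\Big(\frac1m-1\Big)\\&\ge\min_s\Phi_{-\lambda}(s,c^2T)-\frac T\lambda(c-1)^2 .\end{aligned}\tag{20}$$

The second inequality is an equality exactly when $m=1/c$ and the distribution of $r$ is carried by the minimizers of $\Phi_{-\lambda}(\cdot,c^2T)$. Choose $c$ as follows.

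- For $T\ge T_c$, take $c=1$.
- For $E_c^2T_c\le T\le T_c$, take $c=\sqrt{T_c/T}$. The minimizers are $0$ and $s_c$, and $m=1/c$ gives (11).
- For $T<E_c^2T_c$, note that $\Theta_\lambda=E^2\Theta_{-\lambda}$ decreases on $[s_c,1)$ from $E_c^2T_c$ to $0$. Let $s$ solve $\Theta_\lambda(s)=T$ there, and take $c=1/E(s)$. Then $c^2T=\Theta_{-\lambda}(s)$, so $s$ is the only minimizer.

In each case exactly one distribution of $r$ meets both conditions, namely the one stated in (iii). By (17), trial states with this distribution attain the last member of (20). Equality therefore holds throughout (20), and (iii) follows.

**Step 6: $\lambda=0$.** Now (4) gives $Y\to1$. Along a subsequence on which $q_N-1$ has constant sign, (18) gives $w\le y$ or $y\le w$. The masses agree, so $w=y=\nu$.

For fixed $p$, $-S_q$ is nondecreasing in $q$. Compare with the index $1-\kappa/N$, where $\kappa>0$, and apply (19) with $\lambda=-\kappa$. This gives

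$$\liminf\,(-S_{q_N}/N)\ge\int\varphi_{-\kappa}(\mathcal I)\,dw .$$

Letting $\kappa\downarrow0$ gives $f\ge\int(T\mathcal I-Jr^2/2)\,dw$ for all three constraints. Lemma 1, Step 1 and Theorem 1 complete (i) and (ii).

**Step 7: part (iv).** Here $f=-\frac J2\int r^2d\nu+\vartheta|Y-1|$.

Let $\lambda_N\to-\infty$. By (18), $y$ is carried by $Q=0$. So either $Y>0$, $\nu=\delta_0$ and $f\ge0$, or $Y=0$ and $f\ge\vartheta-J/2$. In the second case equality requires $r=1$ almost surely. The two bounds are approached by $p=1$ and by uniform densities on $\{r\ge1-\varepsilon\}$. This is the result for $\lambda=-1$.

Let $\lambda_N\to+\infty$. By (18), $w_N(r<\varepsilon)\to1$, and $y_N(r<\varepsilon)\ge w_N(r<\varepsilon)^q$. Hence $y(\{0\})\ge1$, and

$$f\ge-\tfrac J2(1-1/Y)+\vartheta(Y-1).$$

Equality requires $r$ to have the distribution $Y^{-1}\delta_0+(1-Y^{-1})\delta_1$. The right side is smallest at $Y=\max(1,\sqrt{J/2\vartheta})$. Trial states with atoms at $0$ and $1-\varepsilon$ approach this value, because the exact expression in (17) then tends to the reciprocal of the weight at $0$. This is (11) for $\lambda=1$. ∎

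### The order parameter curve and MBBA

The monotonicity of $s_*$ extends to the whole nematic range. Write $\ell=\lambda$ in case (i) and $\ell=-\lambda$ in case (ii).

**Corollary.** *For $\ell>-1$, the nematic order parameter at a fixed reduced temperature $t=T/T_*(\ell)\le1$ is strictly decreasing in $\ell$, wherever the nematic state exists.*

*Proof.* Put $I_*=I(s_*(\ell))$. Since $T_*=\max R$,

$$\frac{d\ln T_*}{d\ell}=-M,\qquad M=\frac1{\varphi_\ell(I_*)}\int_0^{I_*}ze^{\ell z}dz .$$

Clearly $M<I_*$. Also $M<\varphi_\ell(I_*)$, because with $x=\ell I_*$ we have

$$\varphi_\ell(I_*)\,[\varphi_\ell(I_*)-M]=e^x(e^x-1-x)/\ell^2>0 .$$

At $\ell=0$ the right side is read as $I_*^2/2$.

Fix $s\ge s_*$ in the equation of state. In case (i), $\partial_\ell\ln t=M-I(s)<0$. In case (ii), by (9),

$$\partial_\ell\ln t=M-\frac{Js^2}{2T}\le M-\varphi_\ell(I_*)<0 .$$

In both cases $\partial_st<0$ on the nematic branch. Hence $\partial s/\partial\ell<0$ at fixed $t$. ∎

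The order parameter of MBBA lies below that of MST, both at the transition and in the nematic range [2,4]. The many-body TMP theory cannot reproduce this behaviour. For $\lambda<0$ its whole curve lies above that of MST. For $\lambda>0$ the jump in the averaged order parameter disappears, and the nematic component that grows below $T_c$ has $s_c>0.429$. For fixed $q\neq1$, such as $q=0.978$, that component is perfectly aligned.

The other two constraints do give the measured jump, and they determine the parameter uniquely. We evaluate (5) by hand from the series

$$Z=e^{-h/2}\sum_{j\ge0}\frac{(3h/2)^j}{j!\,(2j+1)} .$$

At $s=0.32$ this gives $h\approx1.436$, $I\approx0.23397$ and $sh/2\approx0.22977$. Equations (8) and (9) then give

$$\ell\approx0.155,\qquad T_*\approx0.215\,J .$$

So MBBA corresponds to $N(q-1)\approx0.155$ with the first constraint, and to $N(q-1)\approx-0.155$ with the second. By the Corollary, both choices lower the entire curve relative to MST.

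It was suggested in [4] that nematics lying above the MST curve should be described by $q>1$, and those below it by $q<1$. In the many-body theory this rule holds for the second constraint and is reversed for the first.

## 3. Conclusion

The many-body GMST has been solved for all three energy constraints, and its transition is governed by the single equation (8). Every jump between 0 and 1 is obtained, for exactly one value of $N(q-1)$, from each of the first two constraints. The TMP constraint never gives a nematic phase with order below $0.429$.

These statements concern the many-body free energy, which replaces the single-molecule equations of [4]. The value $|\lambda|\approx0.155$ is fitted to the measured jump and is not derived from molecular properties. We have not refitted the temperature data of MBBA. Once $\lambda$ is fixed, Theorem 2 gives the curve $s(T/T_*)$ with no further parameter, so those data can test the theory.

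## References

[1] W. Maier, A. Saupe, Z. Naturforsch. 14a, 882 (1959); 15a, 287 (1960).

[2] A. Pines, J.J. Chang, Phys. Rev. A 10, 946 (1974); value as quoted in [4].

[3] O. Kayacan, F. Büyükkılıç, D. Demirhan, Physica A 301, 255 (2001).

[4] O. Kayacan, *An investigation of MBBA nematic within generalized Maier-Saupe theory*, arXiv:cond-mat/0303118.

[5] O. Kayacan, arXiv:cond-mat/0402343.

[6] C. Tsallis, J. Stat. Phys. 52, 479 (1988).

[7] C. Tsallis, R.S. Mendes, A.R. Plastino, Physica A 261, 534 (1998).

[8] E.K. Lenzi, R.S. Mendes, L.R. da Silva, L.C. Malacarne, Physica A 289, 44 (2001).

[9] I. Fatkullin, V. Slastikov, Nonlinearity 18, 2565 (2005).

[10] H. Liu, H. Zhang, P. Zhang, Commun. Math. Sci. 3, 201 (2005).

[11] M. Biskup, L. Chayes, Commun. Math. Phys. 238, 53 (2003).

[12] D. Lacoste, P. Gaspard, arXiv:1510.02304.

[13] R.C. Fetecau, H. Park, arXiv:2512.18358; arXiv:2608.26415.

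[14] F.D. Nobre, C. Tsallis, Physica A 213, 337 (1995).

[15] R. Botet, M. Płoszajczak, J.A. González, Phys. Rev. E 65, 015103 (2002).

[16] A.S. Parvan, arXiv:cond-mat/0506392; arXiv:cond-mat/0602219.

[17] D. Dobáš, D. Garlaschelli, P. Jizba, arXiv:2605.31209.

[18] M.S.S. Challa, J.H. Hetherington, Phys. Rev. Lett. 60, 77 (1988).

[19] M. Costeniuc, R.S. Ellis, H. Touchette, B. Turkington, J. Stat. Phys. 119, 1283 (2005).

[20] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, New York, 1998, Theorem 2.2.30.
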